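# Heisenberg-Limited Interferometry using Adiabatic Passage in a Three-Well Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse three-well interferometry by fractional coherent tunnelling adiabatic passage using the full $N$-atom Hamiltonian. Driving the passage through the instability of the dark state makes the interferometer Heisenberg limited. We derive the large-$N$ counting statistics in closed form and prove that the Fisher information reaches $N^2/2$, whereas coherent splitting allows at most $N$. Weak contact interactions of either sign suffice, and a static tilt proportional to the interaction energy per atom is tolerated. The pulse need only last much longer than $\ln N$ interaction times, and no protocol with the same interactions can take less than order $\ln N$.

## I. INTRODUCTION

Trapped Bose-Einstein condensates (BECs) can be split, held apart and recombined, which makes them natural sensors of local forces. With $N$ uncorrelated atoms the phase uncertainty is at least the shot-noise value $N^{-1/2}$. Collisions can entangle the atoms and bring the uncertainty towards the Heisenberg limit $N^{-1}$. The difficulty is to exploit them without making the device sensitive to timing errors or trap asymmetry.

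Rab *et al.* [1] proposed a three-well interferometer based on fractional coherent tunnelling adiabatic passage (f-CTAP). In the mean-field approximation they found stable splitting for weak interactions, and steeper fringes at moderate ones. Their fringes are calculated from an ideally split product state, so no recombination can take them below shot noise. Other studies of three-well passage have found conditions for following the dark state [2,3], and have examined its instability as an obstacle to transport [4].

Adiabatic routes to the Heisenberg limit are known in other systems. Two-well schemes prepare NOON states and rely on the symmetry of the trap [5,6]. Spin-1 condensates can be swept through a pair-creation transition at fixed magnetisation [7,8]. The closest work to ours is that of Feldmann *et al.* [9]. They showed that a broken-symmetry spinor ground state has Fisher information $N(N+1)/2$ and that measuring the magnetisation is optimal. They also found numerically that much of this sensitivity survives a finite ramp. Semiclassical calculations for related models suggest that the action gained in such a ramp grows only logarithmically with $N$ [10].

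Here we show that f-CTAP produces this kind of pair creation in a *single-component* condensate, with the phase imprinted between *spatially separated* wells. We prove that the interferometer is then Heisenberg limited and obtain its output distribution. We also prove that it works for all pulse times from just above $\ln N$ interaction times up to any fixed power of $N$. Adiabatic following of a many-body eigenstate is not required. To our knowledge, neither the three-well result nor a proof of Heisenberg scaling for such short ramps has been given before.

The proof adapts high-order averaging [11] and the positive-commutator method for hyperbolic orbits [12]. The estimates we need from these methods are derived below.

## II. NONINTERACTING THREE-MODE MODEL

We keep one mode $a_j$ per well, with $n_j=a_j^\dagger a_j$, and use units in which $\hbar$ and the maximum tunnelling rate equal one. The Hamiltonian is

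$$H=-\Omega_{12}(a_1^\dagger a_2+\text{H.c.})-\Omega_{23}(a_2^\dagger a_3+\text{H.c.})+\delta\,(n_3-n_2)+V,\tag{1}$$

$$V=\Delta n_2+\zeta(n_1-n_3)+\frac{g}{2N}\sum_j a_j^{\dagger2}a_j^2 .\tag{2}$$

For $\delta=\zeta=0$ its mean-field limit is the model of Ref. [1]. The bias $\delta$ is used only for readout, and $\zeta$ is an unwanted static tilt. All $N$ atoms start in well 1. We first set $V=0$.

### A. Splitting and Recombination Pulses

Let $s=t/t_p$. Let $q(s)$ rise from $q(0)=0$ to $q(1/2)=1$, with $q'>0$ in between. We require all its derivatives to vanish at both ends and to obey $|q^{(i)}|\le C^{i+1}(i!)^2$. An example is $q=\{1+\exp[s^{-1}-(\frac12-s)^{-1}]\}^{-1}$. The protocol has four steps.

1. For $0\le s\le\frac12$, split with $\Omega_{12}=q/2$, $\Omega_{23}=1-q/2$ and $\delta=0$.
2. Imprint the phase by $e^{-i\phi S}$, where $S=(n_1-n_3)/2$.
3. For $\frac12\le s\le1$, reverse step 1.
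4. For $1\le s\le\frac32$, set $\Omega_{12}=0$, $\Omega_{23}=\cos\vartheta$ and $\delta=\sin\vartheta$, with $\vartheta=\frac\pi2q(s-1)$. Then count $n_3-n_2$.

Steps 1–3 are those of Ref. [1] with $\sin^2\pi s$ replaced by a smoother ramp. Step 4 is added here.

In steps 1 and 3 put $\tan\theta=\Omega_{12}/\Omega_{23}$. The dark and bright modes are

$$d_0=a_1\cos\theta-a_3\sin\theta,\qquad d_\pm=\frac{a_1\sin\theta+a_3\cos\theta\mp a_2}{\sqrt2}.\tag{3}$$

In step 4 they continue smoothly to $(d_0,d_+,d_-)=(a_1,a_3,a_2)$. At all times

$$H-V=RM,\qquad M=n_+-n_-,\qquad R^2=\Omega_{12}^2+\Omega_{23}^2+\delta^2\ge\tfrac12,\tag{4}$$

where $n_0$ and $n_\pm$ are the occupations of these modes. The final count therefore measures $M$.

### B. Phase Measurement

If outcome $k$ has probability $P(k|\phi)$, the Fisher information is $F=\sum_k(\partial_\phi P)^2/P$. It sets the Cramér-Rao uncertainty $F^{-1/2}$ per run. For any recombination and measurement [13],

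$$F\le F_Q=4\operatorname{Var}S\le N^2,\tag{5}$$

with the variance evaluated in the split state.

Ideal f-CTAP puts every atom in the mode $(a_1-a_3)/\sqrt2$, which gives $F_Q=N$. This is the benchmark set by Ref. [1], however steep the mean-field fringe may be.

## III. INTERACTING $N$-ATOM MODEL

We now restore $V$. Fix $L>0$ and the ratios $\lambda=-\Delta/g$ and $z=\zeta/g$, with

$$0<\lambda<\tfrac12,\qquad 3|z|<\min\{\lambda,\tfrac14\sqrt{1-2\lambda}\}.\tag{6}$$

Thus $g$ may have either sign, $\Delta$ has the opposite sign, and $|g|>2|\Delta|$. We let $N\to\infty$ with

$$\varepsilon\equiv|g|\le\frac{c_0}{\ln N},\qquad \frac{\varepsilon t_p}{\ln N}\to\infty,\qquad t_p\le N^L .\tag{7}$$

Here $c_0>0$ is a sufficiently small constant depending on $L,\lambda,z$ and $q$. Below, $c$ and $C$ denote positive constants independent of $N$.

### A. Conservation of the Bright-Mode Imbalance

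The interaction energy $\varepsilon N$ can far exceed the spacing $R$ between sectors of different $M$. Nevertheless $M$ is conserved to better than one atom. We work in the Fock basis of the moving modes, and write $\overline V$ for the part of $V$ that commutes with $M$.

For lists $I,J$ of $m\le N$ mode labels define the monomial $X_{IJ}=Nd_I^\dagger d_J/(N)_m$, where $(N)_m=N(N-1)\cdots(N-m+1)$. It equals $N$ times the average of $|I\rangle\langle J|$ over ordered $m$-tuples of atoms, so $\|X_{IJ}\|\le N$. For $X=\sum f_{IJ}(s)X_{IJ}$ and $0\le\sigma\le4$ set

$$|X|_\sigma=\inf\sum_{I,J}m\,e^{\sigma m}\sum_{i\ge0}\frac{(\gamma e^\sigma)^i}{(i!)^2}\sup_s|f_{IJ}^{(i)}|.\tag{8}$$

The infimum is over all such representations. The constant $\gamma>0$ is small enough that the sums over $i$ converge for $R^{-1}$ and for the mode coefficients. Note that $\|X\|\le N|X|_\sigma$.

**Proposition 1.** *There is a unitary $W(s)$ that transforms the Schrödinger equation into one with Hamiltonian $RM+D+V_*$, where*

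$$[D,M]=0,\qquad |D-\overline V|_2\le C\varepsilon^2,\qquad\|V_*\|\le CN^{-L-1}.$$

*Moreover $W(0)$ fixes the initial state, $W(\frac32)=1$, and $\|WSW^\dagger-S\|\le C\varepsilon N$.*

*Proof.* Operators on disjoint tuples commute, and tuples of sizes $m$ and $m'$ overlap with probability at most $mm'/N$. The commutator of two monomials is therefore a combination of monomials of degree below $m+m'$, whose coefficients have absolute sum at most $2mm'$. The sum over $i$ in Eq. (8) is submultiplicative. Using $me^{-\xi m}\le1/(e\xi)$ and $(i+1)^2e^{-\xi i}\le C\xi^{-2}$, we obtain for $0<\xi\le1$

$$|[X,Y]|_{\sigma-\xi}\le\xi^{-1}|X|_\sigma|Y|_\sigma,\qquad|\partial_sX|_{\sigma-\xi}\le C\xi^{-2}|X|_\sigma .\tag{9}$$

Applying the first bound $p$ times with loss $\xi/p$ gives $|\mathrm{ad}_G^pX|_{\sigma-\xi}\le p!\,(e|G|_\sigma/\xi)^p|X|_\sigma$.

The motion of the modes adds a one-body term of size $O(1/t_p)$ to $H$. Since the modes are real, this term has no part commuting with $M$. We thus start from $RM+D_0+V_0$, with $D_0=\overline V$ and $|D_0|_4+|V_0|_4\le C\varepsilon$.

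At step $i$ write $V_i=\sum_{l\ne0}V_i^{(l)}$, where $[M,V_i^{(l)}]=lV_i^{(l)}$, and set $G=\sum_lV_i^{(l)}/(lR)$. This operator is anti-Hermitian and satisfies $[G,RM]=-V_i$. The unitary $e^G$ changes the Hamiltonian to $RM+D_i+P_i$, where

$$P_i=\sum_{p\ge1}\left[\frac{\mathrm{ad}_G^p(D_i+V_i)}{p!}-\frac{\mathrm{ad}_G^pV_i}{(p+1)!}\right]+\frac{\mathrm i}{t_p}\sum_{p\ge0}\frac{\mathrm{ad}_G^p\,\partial_sG}{(p+1)!}.$$

As long as $|D_i|_\sigma+|V_i|_\sigma\le C\varepsilon$ and $\varepsilon/\xi$ is small,

$$|P_i|_{\sigma-\xi}\le C\left(\frac\varepsilon\xi+\frac1{t_p\xi^2}\right)|V_i|_\sigma .\tag{10}$$

We add the $M$-conserving part of $P_i$ to $D_i$ and call the rest $V_{i+1}$. Neither projection increases the norm.

One step with $\xi=1$ gives $|P_0|_3\le C\varepsilon^2$. We then take $n=\lceil(L+2)\log_2N\rceil$ steps with $\xi=1/n$. By Eq. (7), $\varepsilon n$ is small and $n^2/t_p\to0$, so each step at least halves the remainder. This proves the bounds on $D$ and $V_*$. The norms of the generators sum to $O(\varepsilon)$, so Eq. (9) gives the bound on $WSW^\dagger-S$.

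At $s=0$ the Hamiltonian commutes with $n_0$ and all its $s$-derivatives vanish. The recursion preserves both properties. Each $G(0)$ therefore conserves $n_0$ while changing $M$, and so annihilates the initial state. At $s=\frac32$, $V_0$ vanishes with all its derivatives, and hence so does every $G$. ∎

Dropping $V_*$ changes the state by $O(1/N)$ over the whole protocol. The splitting can thus be studied in the sector $M=0$, and steps 3 and 4 preserve the distribution of $M$ produced by the imprint.

### B. Reduction to Classical Variables

The sector $M=0$ has the basis $e_j=|n_0=N-2j,\ n_\pm=j\rangle$. In it the state obeys

$$\mathrm i\partial_s\psi=\mp Th\psi,\qquad T=\varepsilon t_p/2,\qquad\psi(0)=e_0,$$

where $h=-2D/g$ and the sign is opposite to that of $g$. We have $h=h_0+h_1$, with $h_0=-2\overline V/g$ and $|h_1|_2\le C\varepsilon$.

Define

$$w=\cos2\theta,\qquad B=\tfrac12(1-w^2),\qquad\beta=5B-2,\qquad\lambda_s=\lambda+3zw>0.$$

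Substituting Eq. (3) into Eq. (2) and keeping the terms that conserve $M$ gives, up to a scalar,

$$\begin{aligned}h_0={}&\lambda_s(n_++n_-)-\frac BN\left(d_0^{\dagger2}d_+d_-+\text{H.c.}\right)\\&-\frac1N:\!\left[(1-B)n_0^2+\frac{2-B}4(n_+^2+n_-^2+4n_+n_-)+2Bn_0(n_++n_-)\right]\!:\end{aligned}\tag{11}$$

where colons denote normal ordering. The second term converts two dark atoms into one atom in each bright mode.

Let $x=(n_++n_-)/N$, and let $\chi$ be the phase of $d_0^2d_+^\dagger d_-^\dagger$. The classical energy per atom, measured from the dark state $x=0$, is

$$\mathcal E(s;x,\chi)=(\lambda_s-\beta)x+\tfrac78\beta x^2+Bx(1-x)(1-\cos\chi).\tag{12}$$

The variables $x$ and $\chi$ are canonically conjugate up to a constant factor. The corresponding operator is $\hat E=(h-\langle e_0|h|e_0\rangle)/N$.

#### 1. Stationary states

During splitting, $w$ falls from 1 to 0. The difference $\beta-\lambda_s=\frac12-\lambda-\frac52w^2-3zw$ is concave in $w$, negative at $w=1$ and positive at $w=0$. It therefore changes sign once, at a time $s_c\in(0,\frac12)$.

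For $s<s_c$ we have $\mathcal E\ge x\min\{\lambda_s-\beta,\lambda_s-\beta/8\}$, so the dark state is the minimum. For $s>s_c$ the global minimum is unique and nondegenerate, and lies at $\chi=0$, $x=\frac47(1-\lambda_s/\beta)$. At the end of the splitting this becomes

$$x_*=\tfrac47(1-2\lambda),\tag{13}$$

which does not depend on the tilt.

#### 2. Stability

Near the dark state, $\mathcal E\simeq x(\lambda_s-\beta+B-B\cos\chi)$. This is hyperbolic when $0<\beta-\lambda_s<2B$, which holds for all $s>s_c$. At the split point the threshold is $|g|=2|\Delta|$, consistent with the value $|g|\approx0.2$ found at $\Delta=0.1$ in Ref. [1].

From Eq. (12), $\partial_B\mathcal E\le-3x+\frac{19}8x^2\le-\frac58x$, so $\partial_w\mathcal E\ge(3z+\frac58w)x$. This coefficient is positive at $s_c$. For $z\ge0$ that is immediate, and for $z<0$ it follows from $w^2>(1-2\lambda)/5$ and Eq. (6). Since $w'<0$, there is an $s_1>s_c$ such that

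$$\partial_s\mathcal E\le-cx\qquad(s_c\le s\le s_1).\tag{14}$$

Take $s_1$ close enough to $s_c$. Then for $s_c<s\le s_1$ the region $\mathcal E<0$ lies in $0<x<\frac87(1-\lambda_s/\beta)<\frac12$ and avoids $\chi=\pi$. Its only critical point is the minimum, so each negative energy level above the minimum is a single periodic orbit. The area $\mathcal A(s)$ of the region increases with $s$ and tends to zero as $s\downarrow s_c$.

### C. Many-Body Fidelity of Splitting

A classical trajectory starting at $x=0$ stays there. We show that the quantum state leaves this point and follows the new minimum.

#### 1. Escape from the dark state

**Proposition 2.** *For every compact interval $\mathcal J\subset(s_c,s_1)$ there is a constant $C$ such that, for $0<\eta\le\frac18$,*

$$\limsup_{N\to\infty}\int_{\mathcal J}\mathrm{Prob}_{\psi(s)}\big(|\hat E|\le\eta\big)\,ds\le C\eta\ln(1/\eta).$$

*Proof.* We construct an observable that increases steadily near the hyperbolic point but has only logarithmic range.

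**(a) Structure of $h$.** Embed the sector in $\ell^2(\mathbb N_0)$ and introduce the SU(1,1) generators

$$K_0e_j=(j+\tfrac12)e_j,\qquad K_+e_j=(j+1)e_{j+1},\qquad K_-=K_+^\dagger.$$

Put $\hat x=2K_0/N$. The terms of $h$ and $\partial_sh$ with degree above $2\ln N$ have total norm $O(N^{-3})$. Any other monomial that raises $j$ by $r\ge0$ has matrix elements

$$\frac N{(N)_m}(j+r)_r\,(j)_a(j)_b\sqrt{(N-2j)_{2r}}\,(N-2j-2r)_c,\qquad m=2r+a+b+c .\tag{15}$$

The lowering monomials are the adjoints of these.

Compare this with the operator $N(K_+/N)^r(K_0/N)^{a+b}(1-2K_0/N)^{r+c}$. Corresponding factors in the matrix elements differ by $O(m)$. Exchanging them one at a time shows that, on the sector, the two operators differ by a scalar plus a band with entries $O(m^3(j+1)/N)$. Summing over monomials gives

$$h=\text{scalar}+h_{\rm lin}+h_{\rm nl}+\mathcal R,\qquad|\langle\varphi,\mathcal R\psi\rangle|\le C\|\hat x^{1/2}\varphi\|\,\|\hat x^{1/2}\psi\|,\tag{16}$$

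for $\psi$ in the sector and arbitrary $\varphi$. The linear part is

$$h_{\rm lin}=uK_0+vK_++\bar vK_-,\qquad u=2(\lambda_s-\beta+B)+O(\varepsilon),\quad v=-B+O(\varepsilon),$$

and $u,v$ have bounded $s$-derivatives. The term $h_{\rm nl}$ is a sum of products $N^{1-\ell}K_{i_1}\cdots K_{i_\ell}$ with $2\le\ell\le2\ln N$. Their coefficients decay exponentially in $\ell$, because expanding a monomial costs at most $3^m$ while Eq. (8) supplies $e^{-2m}$.

Equation (15) also shows that a monomial, less its expectation in $e_0$, has entries $O(m(j+1))$. Together with Eq. (9), this gives

$$\hat E^2\le C\hat x^2,\qquad\pm\partial_s\hat E\le C\hat x,\qquad\|[\hat E,\partial_s\hat E]\|\le C/N.\tag{17}$$

Gershgorin's theorem and Eq. (14) bound the tridiagonal contribution of $h_0$ to $\partial_s\hat E$ by $-c\hat x+C/N$. The contribution of $h_1$ is at most $C\varepsilon\hat x$. Hence on $\mathcal J$,

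$$\partial_s\hat E\le-c\hat x+C/N.\tag{18}$$

**(b) An escape observable.** For $1\le\rho\le N/e$ set

$$\Lambda=\ln\frac N\rho,\qquad\alpha(t)=\ln\frac{1+t/\rho}{1+t/N},\qquad A_0=\frac1{2\mathrm i}\sum_j\alpha(j+1)\big(|e_{j+1}\rangle\langle e_j|-\text{H.c.}\big).$$

The function $\alpha$ is increasing and concave, with $\alpha(0)=0$ and $\alpha\le\Lambda$. Consequently $A_0$ and the commutators $[K_i,A_0]$ are banded, with entries $O(\Lambda)$.

Let $K_1=(K_++K_-)/2$ and $t=j+1$. The nonzero entries of $\mathrm i[K_1,A_0]$ are

$$(j,j):\ \tfrac12[t\alpha(t)-(t-1)\alpha(t-1)],\qquad(j,j+2),\,(j+2,j):\ \tfrac14[(t+1)\alpha(t)-t\alpha(t+1)].$$

The diagonal entry is at least $\alpha(t)/2$. The $(j,j+2)$ entry equals $\frac14\{\alpha(t)-t[\alpha(t+1)-\alpha(t)]\}$ and is nonnegative by concavity. The $(j,j-2)$ entry lies between $0$ and $\alpha(t)/4$. The diagonal thus exceeds the rest of its row by at least $t\alpha'(t+1)/4$, and

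$$\mathrm i[K_1,A_0]\ge\frac{K_0}{8(\rho+K_0)}-\frac{K_0}{2N}.\tag{19}$$

On $\mathcal J$ we have $|u|<2|v|$ uniformly. An SU(1,1) rotation and boost $Y(s)$, with bounded parameters and derivatives, therefore gives $h_{\rm lin}=\omega YK_1Y^\dagger$ with $\omega\ge c$. Define $A=YA_0Y^\dagger$.

Conjugation by $Y$ mixes the $K_i$ linearly, so $cK_0\le YK_0Y^\dagger\le CK_0$. It follows that $A$, $\partial_sA$ and $[K_i,A]$ are bounded by $C\Lambda$ in each of the norms $\|K_0^{p}\,\cdot\|$ with $p=0,\pm\frac12$. Since $t/(\rho+t)$ is operator monotone, Eq. (19) also bounds $\mathrm i[h_{\rm lin},A]$, with changed constants.

By Eq. (16), $\mathcal R$ contributes at most $C\Lambda\langle\hat x\rangle$ to the commutator with $A$. To treat $h_{\rm nl}$, let $U$ be a product of $\ell\ge1$ generators. It is a single band with entries at most $(j+\ell+1)^\ell$. For $\psi$ in the sector and $p=0,-\frac12$, this implies

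$$\|K_0^pU\psi\|\le C\ell^{3/2}N^{\ell+p-1/2}\|K_0^{1/2}\psi\|.$$

Expand the commutator of each product in $h_{\rm nl}$ into terms $U_1[K_i,A]U_2$. Use $p=0$ on both sides when both $U$'s are nonempty, and $p=-\frac12$ when only one is. Each term, including its factor $N^{1-\ell}$, is at most $C\ell^3\Lambda\langle\hat x\rangle$. The sum converges, so for every state in the sector

$$\langle\mathrm i[h,A]\rangle\ge c\left\langle\frac{K_0}{\rho+K_0}\right\rangle-C\Lambda\langle\hat x\rangle.\tag{20}$$

**(c) Integration over the pulse.** Take a real smooth function $f$ of compact support, and put $f_\eta=f(\hat E/\eta)$ for $N^{-1/2}\le\eta\le1$. Writing $f$ as a Fourier integral and using Duhamel's formula with Eq. (17) gives

$$\partial_sf_\eta=\eta^{-1}(\partial_s\hat E)f'(\hat E/\eta)+O(N^{-1}\eta^{-2}),\qquad[f_\eta,\partial_s\hat E]=O(N^{-1}\eta^{-1}).$$

The same estimates hold for a bounded antiderivative $\tilde f$ of $f^2$. As $\tilde f(\hat E/\eta)$ commutes with $h$, Eq. (18) yields

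$$\frac d{ds}\langle\tilde f(\hat E/\eta)\rangle\le-\frac c\eta\langle f_\eta\hat xf_\eta\rangle+C,$$

and therefore

$$\int_{\mathcal J}\langle f_\eta\hat xf_\eta\rangle\,ds\le C\eta.\tag{21}$$

Next consider

$$\frac d{ds}\langle f_\eta Af_\eta\rangle=\mp T\langle f_\eta\,\mathrm i[h,A]f_\eta\rangle+\langle f_\eta(\partial_sA)f_\eta\rangle+2\operatorname{Re}\langle Af_\eta\psi,(\partial_sf_\eta)\psi\rangle .$$

By Eq. (17) and the weighted bound on $A$, the last term has modulus at most

$$C\Lambda\left(1+\eta^{-1}\|\hat x^{1/2}f_\eta\psi\|\,\|\hat x^{1/2}f'(\hat E/\eta)\psi\|\right).$$

Its integral is $O(\Lambda)$, by Eq. (21) applied to $f$ and to $f'$. The boundary terms and the $\partial_sA$ term are also $O(\Lambda)$. Equations (20) and (21) now give

$$\int_{\mathcal J}\left\langle f_\eta\frac{K_0}{\rho+K_0}f_\eta\right\rangle ds\le C\ln\frac N\rho\left(\eta+\frac1T\right).\tag{22}$$

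Let $\eta_0=\max\{T^{-1},N^{-1/2}\}$. First take $\rho=1$ and $f=1$ on $[-1,1]$. Since $K_0/(1+K_0)\ge\frac13$, the integrated probability of $|\hat E|\le\eta_0$ is at most $C\eta_0\ln N$. This tends to zero by Eq. (7).

For $\eta_i=2^i\eta_0\le\eta$, take $\rho=\eta_iN$. Choose $f=1$ on $1\le|E|\le2$ and $f=0$ on $|E|\le\frac12$. Operator monotonicity and Eq. (17) give

$$\frac{K_0}{\rho+K_0}\ge\frac{\hat x^2}{2(\eta_i^2+\hat x^2)}\ge\frac{c\hat E^2}{\eta_i^2+\hat E^2}.$$

The shell $\eta_i\le|\hat E|\le2\eta_i$ therefore has integrated probability at most $C\eta_i\ln(1/\eta_i)$. Summing over the shells proves the proposition. ∎

#### 2. Capture by the new minimum

We use the Husimi distribution of $\psi(s)$. This is a probability measure on one-atom states whose moments reproduce $\langle X_{IJ}\rangle/N$ up to $O(1/N)$ at each fixed degree. To leading order, products of the operators $X_{IJ}/N$ become products of functions, and $N$ times their commutators become Poisson brackets. The correction $h_1$ disappears in the limit because $\varepsilon\to0$.

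**Proposition 3.** *The Husimi distribution of $\psi(\frac12)$ concentrates at $x=x_*$, $\chi=0$ as $N\to\infty$.*

*Proof.* Pass to a subsequence along which the Husimi distributions, multiplied by $ds$, converge weakly to $\mu_s\,ds$. Since $M=0$, we may regard $\mu_s$ as a measure in the variables $(x,\chi)$.

For an $M$-conserving monomial, $d\langle X\rangle/ds=\mp T\langle\mathrm i[h,X]\rangle$. Integrate this against a smooth function of $s$ and divide by $NT$. Because $T\to\infty$, we find that $\mu_s$ is invariant under the flow of $\mathcal E(s)$ for almost every $s$.

For a polynomial $\Theta(s,E)$, the operator $\Theta(s,\hat E)$ commutes with $h$, so its expectation has a bounded derivative. Along a further subsequence, the distributions of $\hat E$ therefore converge at every $s$ to a continuous family $\nu_s$. This family satisfies

$$\frac d{ds}\int\Theta\,d\nu_s=\int(\partial_s\Theta+\partial_E\Theta\,\partial_s\mathcal E)\,d\mu_s .\tag{23}$$

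By approximation, the identity holds for all $C^1$ functions $\Theta$.

On compact subintervals of $[0,s_c)$ we have $|\partial_s\mathcal E|\le Cx\le C'\mathcal E$. Grönwall's inequality and continuity show that $\nu_s$ is concentrated at $E=0$ for $s\le s_c$. Equations (14) and (23), applied to increasing $\Theta$, then exclude positive energies up to $s_1$. Proposition 2 excludes $E=0$ for almost every $s\in(s_c,s_1)$. We can thus choose $s'$ arbitrarily close to $s_c$ with $\nu_{s'}(E<0)=1$.

Let $\mathcal I(s,E)$ be the area of $\{\mathcal E\le E\}$. If $s'$ is close enough to $s_c$, every level with $0<\mathcal I<\mathcal A(s')$ is a single periodic orbit for all $s\in[s',\frac12]$. Up to $s_1$ this was shown in Sec. III B 2. After $s_1$ it follows from the uniqueness and nondegeneracy of the minimum, and compactness.

On such an orbit the only invariant probability measure is the time average. Differentiating the area shows that the time average of $\partial_s\mathcal E$ is $-\partial_s\mathcal I/\partial_E\mathcal I$. The right side of Eq. (23) therefore vanishes for $\Theta=f(\mathcal I)$, whenever $f$ is constant near zero and supported in $[0,\mathcal A(s'))$.

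Letting $f$ increase to the indicator of this interval gives $\nu_{1/2}(\mathcal I<\mathcal A(s'))=1$. As $s'\downarrow s_c$ we have $\mathcal A(s')\to0$, so $\nu_{1/2}$ is concentrated at the minimum energy. The minimum is unique and the subsequence was arbitrary, which proves the claim. ∎

### D. Phase Interferometry with the Entangled Split State

#### 1. Heisenberg-limited sensing

**Theorem.** *Assume Eqs. (6) and (7), and let $\kappa^2=x_*(1-x_*)$ with $x_*=\frac47(1-2|\Delta/g|)$. For every real $y$ and integer $k$,*

$$\lim_{N\to\infty}P\big(n_3-n_2=k\,\big|\,\phi=y/N\big)=J_k(\kappa y)^2,\tag{24}$$

*where $J_k$ is a Bessel function. Furthermore,*

$$\lim_{N\to\infty}\frac{F(y/N)}{N^2}=\lim_{N\to\infty}\frac{F_Q}{N^2}=2\kappa^2\tag{25}$$

*for all $y$ outside the discrete set on which some $J_k(\kappa y)$ vanishes.*

*Proof.* Let $\Pi_k$ project onto $M=k$. By Proposition 1, the probability in Eq. (24) is $\|\Pi_ke^{-\mathrm iyS/N}\psi(\frac12)\|^2+o(1)$. At $\theta=\pi/4$,

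$$\frac SN=Z+Z^\dagger,\qquad Z=\frac{d_+^\dagger d_0+d_0^\dagger d_-}{2\sqrt2\,N}.$$

The operator $Z$ raises $M$ by one, and $[Z,Z^\dagger]=O(1/N)$. The classical value of $Z^\dagger Z$ is $x(1-x)(1+\cos\chi)/8$. Proposition 3 thus gives $\langle(Z^\dagger Z)^l\rangle\to(\kappa/2)^{2l}$ for every $l$.

Since $\|S/N\|\le\frac12$, we may expand the exponential and take the limit term by term. The probability tends to

$$\left|\sum_n\frac{(-\mathrm iy)^n}{n!}\binom n{(n+k)/2}\left(\frac\kappa2\right)^n\right|^2=J_k(\kappa y)^2,$$

where the sum is over $n\ge|k|$ with $n+k$ even. The same moments give $\langle S\rangle/N\to0$ and $\langle S^2\rangle/N^2\to\kappa^2/2$. Hence $F_Q/N^2\to2\kappa^2$.

The second $y$-derivative of each exact probability is the expectation of a double commutator of $S/N$ with a projector, and is bounded by one. Pointwise convergence therefore implies convergence of the first derivatives. Outside the stated set, Fatou's lemma gives

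$$\liminf\frac F{N^2}\ge4\kappa^2\sum_kJ_k'(\kappa y)^2=2\kappa^2.$$

Equation (5) supplies the matching upper bound. ∎

The optimum is $|g|=16|\Delta|$, where $x_*=\frac12$. The Cramér-Rao uncertainty is then $\sqrt2/N$ per run, compared with at best $1/\sqrt N$ for ideal coherent splitting. Atom counting extracts all the phase information in the split state.

Equation (24) has the Bessel form familiar from twin-Fock interferometry [14]. The probability of equal counts falls from one to zero at $|\phi|\simeq2.405/(\kappa N)$. The distribution is even in $\phi$, so a known offset is needed to determine the sign of the phase.

#### 2. Minimum pulse time

The lower limit on $t_p$ in Eq. (7) is optimal up to an arbitrarily slowly diverging factor. Speed limits of this general type are known [15], and the present model admits a short direct proof.

Allow arbitrary time-dependent one-body controls, and define

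$$\Gamma=\sum_{i,j}\Gamma_{ij},\qquad\Gamma_{ij}=\big\|(a_i^\dagger a_j-\langle a_i^\dagger a_j\rangle)\Psi\big\|^2.$$

For a pure condensate $\Gamma=2N$. One-body terms mix the nine operators unitarily and leave $\Gamma$ unchanged.

For $i\ne j$, the interaction contributes $(\mathrm ig/N)a_i^\dagger a_j(n_i-n_j+1)$ to the time derivative of $a_i^\dagger a_j$. The mean of the last factor produces only a phase. The interaction therefore changes $\Gamma_{ij}$ at a rate of at most $2|g|[\Gamma_{ij}\operatorname{Var}(n_i-n_j)]^{1/2}$, and does not change $\Gamma_{ii}$.

Using $\sum_{i\ne j}\operatorname{Var}(n_i-n_j)=6\sum_i\Gamma_{ii}$ and the Cauchy-Schwarz inequality, we get $\dot\Gamma\le\sqrt6\,|g|\Gamma$. Thus

$$F_Q=\operatorname{Var}(n_1-n_3)\le2\Gamma\le4Ne^{\sqrt6|g|t}.\tag{26}$$

Any protocol that reaches $F_Q\ge cN^2$ needs $|g|t\ge(\ln N)/\sqrt6-O(1)$.

#### 3. Robustness

The limit in Eq. (24) is the same for every admissible pulse shape and every pulse time satisfying Eq. (7). It is also independent of the tilt within Eq. (6). At the optimum this permits any fixed ratio $|\zeta/\Delta|<\frac13$, although the accumulated phase $\zeta t_p$ is then large. The reason is that, at the split point, the tilt changes $M$ and is off resonance. The imprint is sudden and is not suppressed in this way.

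The result has several limitations. It is asymptotic, and we have not estimated $c_0$ or the rate of convergence. It requires $|g|\lesssim1/\ln N$, so it does not establish the limit at fixed $g$. The middle well is no longer empty at the split point, where it holds a mean fraction $x_*/2$ of the atoms. We assume three modes, no atom loss and single-atom counting.

We also treat the imprint as instantaneous, as in the numerical fringes of Ref. [1]. A hold of duration $\tau$ with the tunnelling off is equivalent if $V$ is switched off as well, or if $|g|N\tau\to0$.

## IV. CONCLUSION

The instability that limits coherent f-CTAP splitting can be used to make the interferometer Heisenberg limited. Beyond $|g|=2|\Delta|$, with $g\Delta<0$, the condensate is captured into a state of bright-mode pairs whose population difference is conserved. Adding one readout pulse gives Bessel counting statistics and a Fisher information of up to $N^2/2$, which saturates the quantum bound for that state. This needs no precise timing and tolerates a static tilt. The required pulse time is logarithmic in $N$ in units of the interaction time, and that scaling cannot be improved.

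## References

[1] M. Rab, A. L. C. Hayward, J. H. Cole, A. D. Greentree and A. M. Martin, Phys. Rev. A **86**, 063605 (2012).

[2] E. M. Graefe, H. J. Korsch and D. Witthaut, Phys. Rev. A **73**, 013617 (2006).

[3] J. L. Rubio, V. Ahufinger, Th. Busch and J. Mompart, arXiv:1810.10452.

[4] A. Dey, D. Cohen and A. Vardi, Phys. Rev. Lett. **121**, 250405 (2018); arXiv:1812.09870.

[5] C. Lee, Phys. Rev. Lett. **97**, 150402 (2006).

[6] Y. Winsten, D. Cohen and Y. Sagi, *Tweezer interferometry with NOON states* (2024).

[7] Z. Zhang and L.-M. Duan, Phys. Rev. Lett. **111**, 180401 (2013).

[8] X.-Y. Luo *et al.*, Science **355**, 620 (2017).

[9] P. Feldmann, M. Gessner, M. Gabbrielli, C. Klempt, L. Santos, L. Pezzè and A. Smerzi, Phys. Rev. A **97**, 032339 (2018).

[10] A. P. Itin and P. Törmä, arXiv:0901.4778.

[11] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

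[12] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); N. Burq and M. Zworski, J. Am. Math. Soc. **17**, 443 (2004).

[13] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[14] M. J. Holland and K. Burnett, Phys. Rev. Lett. **71**, 1355 (1993).

[15] Y. Chu, X. Li and J. Cai, arXiv:2301.12113; C. M. Quispe Flores *et al.*, arXiv:2511.14855.
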